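\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAP}{\mathsf{ACA}^+_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\DC}{\Sigma^1_1\mbox{-}\mathsf{DC}_0}
\newcommand{\AC}{\Sigma^1_1\mbox{-}\mathsf{AC}_0}
\newcommand{\ODRT}{\mathsf{ODRT}}
\newcommand{\BDRT}{\mathsf{BDRT}}
\newcommand{\SDRT}{\Sigma^1_1\mbox{-}\mathsf{DRT}}
\newcommand{\CDPB}{\mathsf{CD}\mbox{-}\mathsf{PB}}
\newcommand{\CDM}{\mathsf{CD}\mbox{-}\mathsf{M}}
\newcommand{\HYP}{\mathrm{HYP}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
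\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title{The Borel Dual Ramsey theorem and its hierarchy in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlson and Simpson proved their Dual Ramsey theorem for Borel colorings of the partitions of $\omega$ into $n$ blocks. We show that these statements form a strict hierarchy in $n$, even over $\omega$-models of $\Sigma^1_1$ dependent choice. This contrasts with Ramsey's theorem and with the Open Dual Ramsey theorem. The full theorem does not imply that completely determined Borel sets have the Baire property, which answers a question of Towsner, Weisshaar and Westrick. Finally, every level of the hierarchy is $\Pi^1_2$-conservative over $\mathsf{ACA}_0$.
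\end{abstract}

\maketitle

\section{Introduction}

The Dual Ramsey theorem is obtained from Ramsey's theorem by coloring partitions of $\omega$ into $n$ blocks in place of sets of $n$ integers. It fails for arbitrary colorings. Carlson and Simpson~\cite{CS} proved it for Borel colorings, and asked for its logical strength.

The restriction to open colorings is now well understood. Slaman~\cite{Sl} gave a proof in $\Pi^1_1\mbox{-}\mathsf{CA}_0$. Angl\`es d'Auriac, Liu, Mignoty and Patey~\cite{ALMP} lowered the bound to $\ACAP$, and Liu and Patey~\cite{LP} recently lowered it to $\ACA$ for each fixed $n$. By the reversal of Miller and Solomon~\cite{MS}, the open statements for $n\geq4$ are therefore all equivalent to $\ACA$. Thus the number of blocks eventually stops mattering, as does the exponent in Ramsey's theorem.

This paper concerns the original Borel statement. We show that each additional block makes it strictly stronger, while for $n\geq4$ its $\Pi^1_2$ consequences remain exactly those of $\ACA$.

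\subsection{The Borel Dual Ramsey theorem}

For $\alpha\leq\beta\leq\omega$, let $(\beta)^\alpha$ be the set of surjections $p:\beta\to\alpha$ in which the first occurrence of $i$ precedes that of $i+1$. These represent the partitions of $\beta$ into $\alpha$ blocks. They are also the $\alpha$-variable words of length $\beta$ over the empty alphabet, and we write $W[u]=u\circ W$ for substitution. The set of \emph{coarsenings} of $W\in(\omega)^\omega$ into $n$ blocks is $(W)^n=\{W[u]:u\in(\omega)^n\}$. For finite $n$, the set $(\omega)^n$ is open in $n^\omega$.

\begin{theorem}[Carlson and Simpson~\cite{CS}]
If $(\omega)^n$ is partitioned into Borel sets $C_0,\dots,C_{\ell-1}$, then $(W)^n\subseteq C_i$ for some $W\in(\omega)^\omega$ and some $i<\ell$.
\end{theorem}

We use the representation of Borel sets introduced by Astor, Dzhafarov, Montalb\'an, Solomon and Westrick~\cite{ADMSW}. A \emph{Borel code} is a well-founded tree $T\subseteq\omega^{<\omega}$ whose leaves are labeled by clopen subsets of $n^\omega$ and whose other nodes are labeled as unions or intersections. An \emph{evaluation map} for $x\in n^\omega$ is a map $T\to2$ with the following values. A leaf has value $1$ exactly when $x$ belongs to its label. A union has the maximum of the values of its children, and an intersection has the minimum.

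We write $x\in|T|$ if some evaluation map for $x$ gives the root the value $1$. The code is \emph{completely determined} if every $x$ has an evaluation map. Evaluation maps are unique, provably in $\RCA$, since two distinct ones compute a path through $T$.

\begin{definition}
Let $n\geq2$.
\begin{enumerate}
\item $\BDRT^n(\ell)$ is the following statement. If $T_0,\dots,T_{\ell-1}$ are completely determined Borel codes and each $p\in(\omega)^n$ is in exactly one $|T_i|$, then $(W)^n\subseteq|T_i|$ for some $W\in(\omega)^\omega$ and $i<\ell$. We write $\BDRT^n$ for $\forall\ell\,\BDRT^n(\ell)$.
\item $\SDRT^n$ is the scheme
\[
\forall\ell\,\big[\forall p\in(\omega)^n\ \exists i<\ell\ \varphi(p,i)\ \to\ \exists W\in(\omega)^\omega\ \exists i<\ell\ \forall p\in(W)^n\ \varphi(p,i)\big],
\]
where $\varphi$ is a $\Sigma^1_1$ formula with parameters.
\end{enumerate}
\end{definition}

Since $p\in|T_i|$ is a $\Sigma^1_1$ formula, $\SDRT^n$ implies $\BDRT^n$. We prove all upper bounds for $\SDRT^n$ and all lower bounds for $\BDRT^n(2)$. The results therefore apply to every formalization lying between the two, for instance to coverings by codes that need not be completely determined.

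The usual proof of $\BDRT^n$ reduces it to the open case through the Baire property~\cite{PV,DFSW}. It uses the principle $\CDPB$, which says that completely determined Borel sets have the Baire property, and which is strictly weaker than $\ATR$ by~\cite{ADMSW}. The same paper shows that the $\omega$-models of the theorem for three blocks are closed under hyperarithmetic reducibility. Towsner, Weisshaar and Westrick~\cite{TWW} then proved that $\BDRT^n(2)$ fails in the model of hyperarithmetic sets for every $n\geq2$. They left open whether the Borel Dual Ramsey theorem implies $\CDPB$.

\subsection{Main results}

The implication from $n+1$ blocks to $n$ blocks is easy (Lemma~\ref{lem:mono}). Our main theorem is that it never reverses.

\begin{theorem}\label{thm:strict}
For every $n\geq2$, there is an $\omega$-model of $\DC+\SDRT^n$ in which $\BDRT^{n+1}(2)$ fails. In particular, the hierarchy $(\BDRT^n)_{n\geq2}$ is strict.
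\end{theorem}

The separation has a computability-theoretic explanation. Call a tree \emph{$k$-branching} if each node has at most $k$ immediate successors. In $\omega$-models closed under hyperarithmetic reducibility, $\BDRT^n$ yields a function lying on no hyperarithmetic $(n-1)$-branching tree. It need not yield one lying on no hyperarithmetic $n$-branching tree.

The second theorem answers the question of~\cite{TWW} negatively. Here $\CDM$ is Westrick's principle~\cite{We} that completely determined Borel sets are measurable.

\begin{theorem}\label{thm:nobaire}
There is an $\omega$-model of $\DC$ which satisfies $\SDRT^n$ for all $n\geq2$ and contains neither a $\Delta^1_1$-generic nor a $\Delta^1_1$-random set. Hence $\forall n\,\BDRT^n$ implies neither $\CDPB$ nor $\CDM$.
\end{theorem}

The third theorem determines the proof-theoretic strength of the Borel statement for each $n\geq4$.

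\begin{theorem}\label{thm:cons}
The theory $\AC+\{\SDRT^n:n\geq2\}$ is $\Pi^1_2$-conservative over $\ACA$.
\end{theorem}

The proofs adapt several known methods. Covering new reals by old $k$-branching trees is the \emph{$k$-localization property} of Newelski and Ros\l anowski~\cite{NR}. Ros\l anowski and Stepr\=ans~\cite{RS} established it for iterations of Silver forcing on $k$ letters, and Ongay-Valverde and Schweber~\cite{OS} studied an analogue in the Turing degrees. Forcing with hyperarithmetic perfect sets goes back to Gandy and Sacks~\cite{GS}. Models generated by the columns of a Cohen generic or of a random set appear in~\cite{ADMSW,We}. Our counterexample is turned into a Borel code by the method of decorating trees from~\cite{ADMSW,TWW}. Theorem~\ref{thm:cons} combines the result of~\cite{LP} with Cohen forcing and the saturation argument of Barwise and Schlipf~\cite{BS}.

\subsection{Organization of the paper}

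Section~\ref{sec:back} collects the results that we use. In Section~\ref{sec:model}, we construct the $\omega$-models and prove Theorem~\ref{thm:nobaire}. Section~\ref{sec:strict} contains the matching lower bound, which gives Theorem~\ref{thm:strict}. Theorem~\ref{thm:cons} is proved in Section~\ref{sec:cons}.

\section{Notation and background}\label{sec:back}

We refer to Simpson~\cite{Si} for subsystems of second-order arithmetic. An $\omega$-model is identified with its collection of sets, and is always assumed to satisfy $\RCA$. Finite objects are coded by integers. We write $\preceq$ for the prefix relation and $\epsilon$ for the empty word.

\subsection{Partitions and stems}

Substitution is associative: $W[V][u]=W[V[u]]$. Fix $n\geq2$. A \emph{stem} is a finite partition with $n$ blocks whose last letter is its only occurrence of $n-1$. Every $u\in(\omega)^n$ extends exactly one stem. A coloring of the stems thus induces an open coloring of $(\omega)^n$. We need the Open Dual Ramsey theorem in the following form.

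\begin{theorem}[{\cite[Main Theorem 1.5]{LP}}]\label{thm:open}
For each $n\geq2$, $\ACA$ proves the following. For every $\ell$ and every $\ell$-coloring of the stems, there is $U\in(\omega)^\omega$ such that the stems of all members of $(U)^n$ have the same color.
\end{theorem}

The earlier proof in $\ACAP$ from~\cite{ALMP} is enough for Sections~\ref{sec:model} and~\ref{sec:strict}.

\begin{lemma}[$\RCA$]\label{lem:mono}
$\BDRT^{n+1}(\ell)$ implies $\BDRT^n(\ell)$.
\end{lemma}

\begin{proof}
Let $\pi:(n+1)^\omega\to n^\omega$ replace the letter $n$ by $0$. It maps $(\omega)^{n+1}$ into $(\omega)^n$. Given an instance for $n$ blocks, replace each leaf label by its preimage under $\pi$. This gives an instance for $n+1$ blocks. Let $W$ be a solution to it, and let $V=010203\cdots$.

For $u\in(\omega)^n$, the word $V[u]$ has infinitely many zeros. Change one of them, located after the first occurrence of $n-1$, into $n$. The result is some $v\in(\omega)^{n+1}$ with $\pi(W[v])=W[V][u]$. Hence $W[V]$ solves the given instance.
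\end{proof}

\subsection{Hyperarithmetic theory}

We write $\leq_h$ for hyperarithmetic reducibility, $\HYP(Z)=\{Y:Y\leq_hZ\}$, and $\Oc^Z$ for Kleene's system of ordinal notations relative to $Z$. The ordinal denoted by $a$ is $|a|$, and $\omega_1^Z$ is the least ordinal with no $Z$-computable copy. The following facts are classical; see Sacks~\cite{Sa}, together with~\cite{Ke} for (H5) and~\cite{Ha} for (H6).

\begin{enumerate}
\item[(H1)] If $R$ is $\Pi^1_1(Z)$, then so is the predicate $\exists Y\leq_hx\oplus Z\ R(x,Y)$.
\item[(H2)] Let $R$ be $\Pi^1_1(Z)$. Suppose that for all $t\in\omega$ and $A\in\HYP(Z)$ there is $B\in\HYP(Z)$ with $R(t,A,B)$. Then every $A_0\in\HYP(Z)$ begins a sequence $(A_t)_{t\in\omega}\in\HYP(Z)$ with $R(t,A_t,A_{t+1})$ for all $t$. This is Kreisel's selection theorem applied to hyperarithmetic indices.
\item[(H3)] The ordinals denoted by a hyperarithmetic subset of $\Oc$ are bounded below $\ck$.
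\item[(H4)] If $\omega_1^X=\ck$ and $f\leq_hX$, then $f=F(X)$ for some total $\Delta^1_1$ function $F$. Conversely, $F(x)\leq_hx$ for every such $F$ and every $x$.
\item[(H5)] Let $K$ be the product of a hyperarithmetic sequence of nonempty finite sets. Every $\Delta^1_1$ function $K\to\omega^\omega$ has a continuous restriction to the intersection of some hyperarithmetic sequence of dense open subsets of $K$.
\item[(H6)] For every $Z$, there is an ill-founded $Z$-computable linear order which has no descending sequence in $\HYP(Z)$ and whose well-founded initial segment has type $\omega_1^Z$. We call it a \emph{Harrison order} for $Z$. It has a descending sequence computable from $\Oc^Z$.
\item[(H7)] If $\omega_1^{x\oplus Z}>\omega_1^Z$, then $\Oc^Z\leq_hx\oplus Z$.
\end{enumerate}

\section{A model of the Borel Dual Ramsey theorem without Cohen generics}\label{sec:model}

The models for Theorems~\ref{thm:strict} and~\ref{thm:nobaire} come from one construction, which is the subject of this section.

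\begin{theorem}\label{thm:model}
Let $(n_j)_{j\in\omega}$ be a computable sequence of integers $n_j\geq2$. There is an $\omega$-model $\Mc$, closed under $\leq_h$, such that:
\begin{enumerate}
\item every $f\in\Mc\cap\omega^\omega$ lies on a hyperarithmetic $n_j$-branching tree, for some $j$;
\item $\Mc\models\DC$;
\item $\Mc\models\SDRT^n$ whenever $n=n_j$ for infinitely many $j$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nobaire}]
Apply Theorem~\ref{thm:model} to a sequence taking each value $n\geq2$ infinitely often. Let $x\in\Mc\cap2^\omega$. The function $t\mapsto x\uh t^2$ lies on a hyperarithmetic tree $S$ which is $k$-branching for some $k$. The set of all $y\in2^\omega$ for which $t\mapsto y\uh t^2$ lies on $S$ is closed and has a hyperarithmetic code. Its measure is at most $k^{t+1}2^{-t^2}$ for every $t$, so it is null and hence nowhere dense. Thus $x$ is neither $\Delta^1_1$-random nor $\Delta^1_1$-generic.

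On the other hand, an $\omega$-model of $\ACA+\CDPB$ contains a $\Delta^1_1$-generic set~\cite{ADMSW}, and an $\omega$-model of $\ACA+\CDM$ contains a $\Delta^1_1$-random set~\cite{We}.
\end{proof}

We use a hyperarithmetic product of Silver forcings. Let $\Xc=\prod_jn_j^\omega$, and view its points as functions on $\omega\times\omega$. For $x\in\Xc$, we write $x_j$ for the $j$th column and $x_{<m}$ for the tuple of the first $m$ columns.

\begin{definition}
A \emph{cube} is a function $C$ on $\omega\times\omega$ with $C(j,t)\in n_j\cup\{\star\}$ which takes the value $\star$ infinitely often in each column. The coordinates with value $\star$ are \emph{free}, and the others are \emph{fixed}. We let $[C]$ be the set of points of $\Xc$ agreeing with $C$ on its fixed coordinates. A \emph{condition} is a hyperarithmetic cube.

We write $D\leq C$ if $[D]\subseteq[C]$. For a finite set $E$ of free coordinates of $C$, we write $D\leq_EC$ if moreover the coordinates in $E$ are free in $D$.
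\end{definition}

If $\sigma$ is an assignment of values to $E$, then $C^\sigma$ and $x^\sigma$ denote the results of overwriting $C$ and $x$ with $\sigma$. We use two standard operations.

The first is \emph{shrinking outside $E$}. Let $\mathcal D$ be a downward closed set of conditions, dense below $C$. Then there is a condition $D\leq_EC$ with $D^\sigma\in\mathcal D$ for every $\sigma$. To obtain it, start with $D=C$ and treat the finitely many $\sigma$ in turn. Each time, extend $D^\sigma$ into $\mathcal D$ and make the coordinates in $E$ free again.

The second is \emph{fusion}. Fix a computable sequence $(j_t)$ in which every integer occurs infinitely often. A fusion sequence consists of conditions $C_t$ and coordinates $z_t$ with the following properties, where $E_t=\{z_0,\dots,z_{t-1}\}$. We have $C_{t+1}\leq_{E_t}C_t$, and $z_t\notin E_t$ is a free coordinate of $C_{t+1}$ in column $j_t$.

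The \emph{limit} of the sequence is the cube whose free coordinates are exactly the $z_t$. Any other coordinate gets the value fixed by some $C_t$ if there is one, and $0$ otherwise. The limit lies below every $C_t$, and it is a condition if the sequence is hyperarithmetic.

\begin{lemma}\label{lem:cont}
Let $F:\Xc\to\omega^\omega$ be $\Delta^1_1$. Every condition $C$ has an extension $D$ such that the restriction of $F$ to $[D]$ is continuous. Consequently, for every $\Delta^1_1$ set $B$, the conditions $D$ with $[D]\subseteq B$ or $[D]\cap B=\emptyset$ are dense.
\end{lemma}

\begin{proof}
Apply (H5) to $[C]$, obtaining dense open subsets $O_t$ of $[C]$. We build a fusion sequence from $C_0=C$, fixing only finitely many new coordinates at each step. Each $[C_t^\sigma]$ is then open in $[C]$ and so meets $O_t$. By shrinking outside $E_t$, we can thus arrange $[C_{t+1}]\subseteq O_t$. This construction is hyperarithmetic, and its limit is as required.

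For the last assertion, apply this to the characteristic function of $B$, and then fix finitely many more coordinates.
\end{proof}

\begin{lemma}\label{lem:local}
Let $F:\Xc\to\omega^\omega$ be a $\Delta^1_1$ function depending only on the first $m\geq1$ columns, and let $k=\max_{j<m}n_j$. Every condition $C$ has an extension $D$ such that all values of $F$ on $[D]$ lie on a single hyperarithmetic $k$-branching tree.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cont}, we may assume that $F$ is continuous on $[C]$. We build a fusion sequence from $C$ so that, for any two assignments $\sigma,\tau$ on $E_t$, one of the following holds:
\begin{enumerate}
\item[(a)] $F(x^\sigma)=F(x^\tau)$ for all $x\in[C_{t+1}]$;
\item[(b)] there are incomparable words $\rho,\rho'$ such that $\rho\prec F(x^\sigma)$ and $\rho'\prec F(x^\tau)$ for all $x\in[C_{t+1}]$.
\end{enumerate}
We treat the pairs one at a time. If (a) fails on the current cube, continuity lets us obtain (b) by fixing finitely many coordinates outside $E_t$. Both alternatives persist under further shrinking outside $E_t$.

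The points of $[C]$ that are $0$ on almost all free coordinates form a dense sequence, and the sequence of their images under $F$ is hyperarithmetic. By continuity, (a) and (b) can be tested on these points. The fusion sequence is therefore hyperarithmetic. Let $D$ be its limit, and let $S$ be the tree of prefixes of values of $F$ on $[D]$. Using the corresponding dense sequence in $[D]$, we see that $S$ is hyperarithmetic.

It remains to show that $S$ is $k$-branching. For $x,y\in[D]$, write $x\sim_ty$ if $F(v^{x\uh E_t})=F(v^{y\uh E_t})$ for all $v\in[D]$. This is an equivalence relation with the following properties.
\begin{itemize}
\item If $x\not\sim_ty$, then (b) holds for $x\uh E_t$ and $y\uh E_t$.
\item If $x\sim_ty$, and either $x(z_t)=y(z_t)$ or $j_t\geq m$, then $x\sim_{t+1}y$.
\item If $x\sim_ty$ for all $t$, then $F(x)=F(y)$. Indeed, $F(x)=F(x^{y\uh E_t})$, and $x^{y\uh E_t}$ converges to $y$.
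\end{itemize}

Suppose that $x^0,\dots,x^k\in[D]$ have images extending distinct immediate successors of some $\nu\in S$. These points are all $\sim_0$-equivalent. By the third property, there is $t$ such that they are all $\sim_t$-equivalent but not all $\sim_{t+1}$-equivalent. Then $j_t<m$, so the coordinate $z_t$ takes at most $k$ values. After renumbering, we have $x^0\sim_{t+1}x^1$ and $x^0\not\sim_{t+1}x^2$.

Let $\rho,\rho'$ witness (b) for $x^0\uh E_{t+1}$ and $x^2\uh E_{t+1}$. Since $x^0\sim_{t+1}x^1$, the word $\rho$ is a prefix of both $F(x^0)$ and $F(x^1)$. Hence $\rho\preceq\nu\prec F(x^2)$. This contradicts $\rho'\prec F(x^2)$.
\end{proof}

The next lemma ensures that the generic point preserves $\ck$. Let $(\Phi_e)$ list the Turing functionals. For $e,v\in\omega$ and $a\in\Oc$, let $B_{e,v,a}$ be the set of $x\in\Xc$ such that $\Phi_e^x$ is a linear order on $\omega$ whose initial segment below $v$ is well-ordered with type less than $|a|$. Each of these sets is $\Delta^1_1$, and the relation ``$a\in\Oc$ and $x\in B_{e,v,a}$'' is $\Pi^1_1$ in all its variables.

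\begin{lemma}\label{lem:ck}
For each $e$, the conditions $C$ satisfying one of the following are dense:
\begin{enumerate}
\item[(a)] for some $v$, there are no condition $D\leq C$ and $a\in\Oc$ with $[D]\subseteq B_{e,v,a}$;
\item[(b)] for some $a\in\Oc$, we have $[C]\subseteq\bigcap_vB_{e,v,a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no extension of $C$ satisfies (a). Then, for every $v$, the conditions contained in some $B_{e,v,a}$ are dense below $C$. Let $D\leq C$, and let $E$ be a finite set of free coordinates of $D$. By shrinking outside $E$ and taking the largest of finitely many ordinals, we find $D'\leq_ED$ and $a\in\Oc$ with $[D']\subseteq B_{e,v,a}$.

This requirement on $(D',a)$ is $\Pi^1_1$. So (H2) gives a hyperarithmetic fusion sequence from $C$, together with a hyperarithmetic sequence of notations $a_v$, such that $[C_{v+1}]\subseteq B_{e,v,a_v}$. By (H3), its limit satisfies (b).
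\end{proof}

Lemmas~\ref{lem:cont}--\ref{lem:ck} describe countably many dense sets. Fix a decreasing sequence of conditions meeting all of them, and let $G$ be the unique point common to these conditions. Then:
\begin{equation}\tag{$*$}
\text{every $\Delta^1_1$ set containing $G$ includes $[C]$ for some $C$ in the sequence.}
\end{equation}

We claim that $\omega_1^G=\ck$. Otherwise some $\Phi_e^G$ is a well-order on $\omega$ of type $\ck$. For each $v$, we then have $G\in B_{e,v,a}$ for some $a\in\Oc$. By $(*)$, no condition of the sequence satisfies (a) of Lemma~\ref{lem:ck}. So one of them satisfies (b), which bounds the type of $\Phi_e^G$ by some $|a|<\ck$. This proves the claim.

We now define
\[
\Mc=\bigcup_{m\geq1}\HYP(G_{<m}).
\]
This is an $\omega$-model closed under $\leq_h$. By (H4), every member of $\HYP(G_{<m})$ has the form $F(G)$, where $F$ is a $\Delta^1_1$ function depending only on the first $m$ columns.

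For $c\in(n\cup\{\star\})^\omega$, let $[c]$ be the set of $y\in n^\omega$ agreeing with $c$ wherever $c$ is not $\star$. The following lemma extends a $\Sigma^1_1$ property from one column of $G$ to a whole set of this form.

\begin{lemma}\label{lem:reflect}
Let $Z=G_{<m}$ and $j\geq m$. Let $\theta$ be an arithmetical formula with parameters in $\HYP(Z)$, and suppose that $\Mc\models\exists Y\,\theta(G_j,Y)$. Then there is a hyperarithmetic $c\in(n_j\cup\{\star\})^\omega$, with infinitely many occurrences of $\star$, such that
\[
\forall y\in[c]\ \ \exists Y\leq_hy\oplus Z\ \ \theta(y,Y).
\]
In particular, a $\Sigma^1_1$ sentence with parameters in $\HYP(Z)$ that holds in $\Mc$ also holds in $\HYP(Z)$.
\end{lemma}

\begin{proof}
Join the parameters into one set $A$, and display it by writing $\theta(y,Y,A)$. Choose $\Delta^1_1$ functions $F_0,F_1$ such that $F_0$ depends only on the first $m$ columns, $F_0(G)=A$, and $F_1(G)$ is a witness $Y$. The $\Delta^1_1$ set
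\[
\{x\in\Xc:\theta(x_j,F_1(x),F_0(x))\}
\]
contains $G$. By $(*)$, it includes $[C]$ for some condition $C$ with $G\in[C]$. Let $c$ be the $j$th column of $C$.

Given $y\in[c]$, define $x\in[C]$ by setting $x_{<m}=Z$ and $x_j=y$, and by filling the free coordinates of the other columns with $0$. Then $F_0(x)=A$ and $F_1(x)\leq_hx\leq_hy\oplus Z$. So $F_1(x)$ is the required witness.

For the last assertion, use a formula not mentioning $y$, and take $y\in[c]$ hyperarithmetic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Item (1) follows from Lemma~\ref{lem:local} and the representation of members of $\Mc$ as $F(G)$.

For (2), suppose that $\Mc\models\forall t\,\forall A\,\exists B\,\exists Y\,\theta(t,A,B,Y)$, with $\theta$ arithmetical. Choose $Z=G_{<m}$ so that $\HYP(Z)$ contains the parameters and the prescribed first term of the sequence. By Lemma~\ref{lem:reflect}, the same statement holds in $\HYP(Z)$. Now (H2), applied to the pairs $(B,Y)$, gives the required sequence together with its witnesses.

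For (3), let $\varphi(p,i)$ be $\exists Y\,\theta(p,i,Y)$, with $\theta$ arithmetical, and suppose that $\Mc\models\forall p\in(\omega)^n\,\exists i<\ell\,\varphi(p,i)$. Choose $Z=G_{<m}$ so that the parameters lie in $\HYP(Z)$, and put
\[
P_i=\{p\in(\omega)^n:\exists Y\leq_hp\oplus Z\ \theta(p,i,Y)\}.
\]
Here $p$ ranges over all partitions, including those outside $\Mc$. The sets $P_i$ are $\Pi^1_1(Z)$ by (H1). If $p\in P_i\cap\Mc$, then $\Mc\models\varphi(p,i)$. It therefore suffices to find $W\in\HYP(Z)$ and $i<\ell$ with $(W)^n\subseteq P_i$.

\smallskip
\emph{Claim.} Let $W\in(\omega)^\omega\cap\HYP(Z)$ and let $s$ be a stem. There are $i<\ell$ and a hyperarithmetic $V\in(\omega)^\omega$, equal to the identity below $|s|$, such that $W[V][s\cat x]\in P_i$ for all $x\in n^\omega$.
\smallskip

Choose $j\geq m$ with $n_j=n$. The partition $W[s\cat G_j]$ belongs to $\Mc$, so $\Mc\models\varphi(W[s\cat G_j],i)$ for some $i<\ell$. Lemma~\ref{lem:reflect} gives $c$ such that $W[s\cat y]\in P_i$ for all $y\in[c]$. Let $V(t)=t$ for $t<|s|$, and let
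\[
V(|s|+t)=
\begin{cases}
\min s^{-1}(c(t))&\text{if }c(t)\neq\star,\\
|s|+r&\text{if $c(t)=\star$ and $\star$ occurs $r$ times in $c\uh t$.}
\end{cases}
\]
Then $V\in(\omega)^\omega$, and each $V[s\cat x]$ has the form $s\cat y$ with $y\in[c]$. This proves the claim.

List the stems as $s_0,s_1,\dots$ in order of non-decreasing length. The conclusion of the claim is $\Pi^1_1(Z)$ in $W,s,V,i$. By (H2), there is a sequence $(W_e,V_e,i_e)_{e\in\omega}$ in $\HYP(Z)$ such that $W_0$ is the identity, $(V_e,i_e)$ satisfies this conclusion for $(W_e,s_e)$, and $W_{e+1}=W_e[V_e]$.

We have $V_e(t)\leq t$ for all $t$, with equality for $t<|s_e|$, and $|s_e|$ tends to infinity. Hence, for each $e$, the maps $V_d\circ\dots\circ V_e$ converge pointwise as $d\to\infty$ to some $U_e$. The map $U_e$ is onto: a value $v$ is attained by the composition up to any $d$ with $|s_d|>v$, and is never changed afterwards. Thus $U_e\in(\omega)^\omega$, and $U_e$ is the identity below $|s_e|$.

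Put $W_\omega=U_0\in\HYP(Z)$, so that $W_\omega=W_{e+1}[U_{e+1}]$ for every $e$. If $u\in(\omega)^n$ extends $s_e$, then so does $U_{e+1}[u]$. Therefore
\[
W_\omega[u]=W_{e+1}[U_{e+1}[u]]\in P_{i_e}.
\]

Finally, apply Theorem~\ref{thm:open} in $\HYP(Z)$ to the coloring $s_e\mapsto i_e$. We obtain $U\in\HYP(Z)$ and a color $i$. The stem of $U[u]$ depends only on a finite prefix of $u$, so it has color $i$ for every $u\in(\omega)^n$, whether or not $u\in\HYP(Z)$. Hence $(W_\omega[U])^n\subseteq P_i$.
\end{proof}

\section{A proof of the strictness of the hierarchy}\label{sec:strict}

We now show that the bound on branching in Theorem~\ref{thm:model} is optimal.

\begin{theorem}\label{thm:lower}
Let $k\geq1$, and let $\Mc$ be an $\omega$-model of $\BDRT^{k+1}(2)$ closed under $\leq_h$. For every $Z\in\Mc$, some $f\in\Mc\cap\omega^\omega$ lies on no $k$-branching tree in $\HYP(Z)$.
\end{theorem}

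For $k=1$, this says that $\Mc$ is not of the form $\HYP(Z)$, which is the relativized theorem of Towsner, Weisshaar and Westrick~\cite{TWW}.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Apply Theorem~\ref{thm:model} to the constant sequence $n_j=n$. The model satisfies $\DC+\SDRT^n$, and each of its functions lies on a hyperarithmetic $n$-branching tree. By Theorem~\ref{thm:lower} with $k=n$ and $Z=\emptyset$, it does not satisfy $\BDRT^{n+1}(2)$.
\end{proof}

For the rest of the section, fix $k\geq1$ and $Z$. We will color a partition according to the first stage of the hyperarithmetic hierarchy at which it is covered by a $k$-branching tree.

\begin{definition}
For $\alpha<\omega_1^Z$, let $\Ic_\alpha$ be the collection of sets arithmetical in $Z^{(\omega\cdot\alpha)}$. The \emph{level} of $x\in(k+1)^\omega$ is the least $\alpha$, if there is one, such that $x$ lies on a $k$-branching subtree of $(k+1)^{<\omega}$ belonging to $\Ic_\alpha$.
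\end{definition}

The collections $\Ic_\alpha$ increase with $\alpha$, and their union is $\HYP(Z)$. Moreover, $\Ic_{\alpha+1}$ contains a sequence listing all the $k$-branching subtrees of $(k+1)^{<\omega}$ that belong to $\Ic_\alpha$.

The following lemma is the main step. It produces coarsenings of $W$ whose level is prescribed exactly, although $W$ itself need not be hyperarithmetic in $Z$.

\begin{lemma}\label{lem:level}
Let $W\in(\omega)^\omega$, and let $w^t$ be the prefix of $W$ ending just before the first occurrence of $k+1+2t$. Suppose that the sequence $(w^1,w^2,\dots)$ lies on a $k$-branching tree $S\in\Ic_\alpha$. Then some $p\in(W)^{k+1}$ with $p\leq_hW\oplus Z$ has level exactly $\alpha+1$.
\end{lemma}

\begin{proof}
By passing to a subtree, we may assume that each node $\eta=(v^1,\dots,v^t)$ of $S$ satisfies $w^0\prec v^1\prec\dots\prec v^t$, where $v^r$ is a finite partition with $k+1+2r$ blocks. Write $v_\eta=v^t$, and let $v_\epsilon=w^0$. Let $(R_t)_{t\in\omega}\in\Ic_{\alpha+1}$ list the $k$-branching subtrees of $(k+1)^{<\omega}$ in $\Ic_\alpha$.

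For each $\eta\in S$ of length $t$, we define a word $u_\eta\in(k+1)^{k+1+2t}$, and we put $p_\eta=u_\eta\circ v_\eta$. We start with $u_\epsilon=01\cdots k$. For the immediate successors $\xi$ of a node $\eta$ of length $t$, we require:
\begin{enumerate}
\item[(a)] $u_\eta\prec u_\xi$, and hence $p_\eta\prec p_\xi$;
\item[(b)] $p_\xi\notin R_t$;
\item[(c)] the words $p_\xi$ are pairwise incomparable.
\end{enumerate}

Let $d=k+1+2t$, and let $l_\xi<l'_\xi$ be the positions of the first occurrences of $d$ and $d+1$ in $v_\xi$. We set $u_\xi=u_\eta\cat a_\xi\cat b_\xi$ for suitable letters $a_\xi,b_\xi\leq k$. Then $p_\xi(l_\xi)=a_\xi$ and $p_\xi(l'_\xi)=b_\xi$.

The word $p_\xi\uh l_\xi=u_\eta\circ(v_\xi\uh l_\xi)$ does not depend on these two letters. It has at most $k$ immediate successors in $R_t$. We choose $a_\xi$ so that $(p_\xi\uh l_\xi)\cat a_\xi\notin R_t$, which ensures (b).

Next, list the successors as $\xi_1,\dots,\xi_r$, where $r\leq k$, so that $l'_{\xi_1}\geq\dots\geq l'_{\xi_r}$. We choose the letters $b_{\xi_j}$ in this order. For $i<j$, the word $p_{\xi_i}$ is already defined and has a letter at position $l'_{\xi_j}$. We take $b_{\xi_j}$ different from these at most $k-1$ letters, which ensures (c).

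Make the least choice at each step, and let $R$ be the tree of all prefixes of the words $p_\eta$. It is arithmetical in $S$ and $(R_t)$, so $R\in\Ic_{\alpha+1}$.

We check that $R$ is $k$-branching. Otherwise there are a word $\nu$ and nodes $\eta_0,\dots,\eta_k\in S$ with $\nu\cat i\preceq p_{\eta_i}$ for each $i\leq k$. By (a), these nodes are pairwise incomparable. Let $\eta$ be their longest common prefix. Each $\eta_i$ extends an immediate successor of $\eta$, and they do not all extend the same one. Since $S$ is $k$-branching, two of them extend the same successor $\xi$. It follows that $p_\xi\preceq\nu$. Some other $\eta_i$ extends a successor $\xi'\neq\xi$. Then $p_\xi$ and $p_{\xi'}$ are both prefixes of $p_{\eta_i}$, contrary to (c).

Let $u$ be the union of the words $u_\eta$ along the path $(w^1,w^2,\dots)$. Then $u\in(\omega)^{k+1}$, and $p=W[u]$ is the union of the corresponding words $p_\eta$. Clearly $p\leq_hW\oplus Z$. It lies on $R$, and by (b) it lies on no $R_t$. Its level is therefore $\alpha+1$.
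\end{proof}

We must also turn the parity of the level into a completely determined Borel code. The next lemma extends to other $\omega$-models a construction carried out in~\cite{TWW} for the hyperarithmetic sets. The technique is that of decorating trees~\cite{ADMSW}.

\begin{lemma}\label{lem:decorate}
Let $\Mc$ be an $\omega$-model closed under $\leq_h$, with $Z\in\Mc$. Suppose that a Harrison order $L$ for $Z$ has no descending sequence in $\Mc$. Let $P_0,P_1\subseteq n^\omega$ be disjoint $\Pi^1_1(Z)$ sets covering $\Mc\cap n^\omega$. Then $\Mc$ contains a labeled tree $T$ which, in the sense of $\Mc$, is a completely determined Borel code with $|T|=P_1\cap\Mc$.
\end{lemma}

\begin{proof}
By (H6), $\Oc^Z\notin\Mc$. So (H7) gives $\omega_1^{x\oplus Z}=\omega_1^Z$ for all $x\in\Mc$.

By the normal form theorem, there are nonempty trees $U_i(x)\subseteq\omega^{<\omega}$ such that $x\in P_i$ if and only if $U_i(x)$ is well-founded. Here the relation $\sigma\in U_i(x)$ is decided $Z$-computably from $\sigma$ and $x\uh|\sigma|$. If $x\in P_i\cap\Mc$, then $U_i(x)$ has rank less than $\omega_1^Z$.

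For $a\in L$ and $\sigma\in\omega^{<\omega}$, introduce four formal symbols of \emph{index} $a$. Their labels and children are given by the following equations, in which the sets in braces are clopen leaves:
\begin{align*}
A_1(a,\sigma)&=\bigcap_tB_1(a,\sigma\cat t),&
B_1(a,\sigma)&=\{x:\sigma\notin U_1(x)\}\cup\bigcup_{b<_La}A_1(b,\sigma),\\
A_0(a,\sigma)&=\bigcup_tB_0(a,\sigma\cat t),&
B_0(a,\sigma)&=\{x:\sigma\in U_0(x)\}\cap\bigcap_{b<_La}A_0(b,\sigma).
\end{align*}
Call $a$ \emph{standard} if it lies in the well-founded initial segment of $L$, and then let $|a|$ be the order type of its predecessors. At each $x$, the symbols of standard index get values by transfinite recursion. We call these the \emph{plain} values. An induction on $|a|$ shows the following:
\begin{itemize}
\item $A_1(a,\epsilon)$ has plain value $1$ exactly when $U_1(x)$ is well-founded of rank at most $|a|$;
\item $A_0(a,\epsilon)$ has plain value $0$ exactly when $U_0(x)$ is well-founded of rank at most $|a|$.
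\end{itemize}

Now add more children. Each union of index $a$ receives the children $A_1(b,\epsilon)$ for $b<_La$. Each intersection of index $a$ receives the children $A_0(b,\epsilon)$ for $b<_La$. Add also a root, which is a union with children $A_1(b,\epsilon)$ for all $b\in L$. Observe that the children of a union are intersections or leaves, and the children of an intersection are unions or leaves.

Let $T$ be the labeled tree obtained by unfolding this graph from the root. It is $Z$-computable. Along any path, the index decreases at least once in every two steps. Hence $T$ has no infinite path in $\Mc$.

In the enlarged graph, the symbols of standard index again get values by transfinite recursion. We call these the \emph{decorated} values. If $x\notin P_0$, then each decorated value is at least the plain value. This follows by induction: adding children to a union cannot lower its value, and the children added to an intersection have plain value $1$, hence decorated value $1$. Dually, if $x\notin P_1$, then each decorated value is at most the plain value.

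Let $x\in P_1\cap\Mc$. Choose a standard $a$ with $|a|$ at least the rank of $U_1(x)$. Give the leaves their correct values, and give the symbols of index at most $a$ their decorated values. This assignment is hyperarithmetic in $x\oplus Z$, and it gives $A_1(a,\epsilon)$ the value $1$. Give the value $1$ to the root and to all unions of index greater than $a$. This is correct, since each of them has $A_1(a,\epsilon)$ as a child. All children of the remaining intersections now have values, so these intersections can be evaluated with one more jump. We obtain an evaluation map in $\Mc$ with value $1$ at the root.

Let $x\in P_0\cap\Mc$. Choose a standard $a$ with $|a|$ at least the rank of $U_0(x)$, and proceed dually. The symbol $A_0(a,\epsilon)$ has decorated value $0$. So we give the value $0$ to all intersections of index greater than $a$, and then evaluate the remaining unions. A child $A_1(b,\epsilon)$ of the root has value $0$ by construction if $b>_La$. If $b\leq_La$, its value is at most its plain value, which is $0$ since $x\notin P_1$. We obtain an evaluation map in $\Mc$ with value $0$ at the root.
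\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that every function in $\Mc$ lies on a $k$-branching tree in $\HYP(Z)$. Let $L$ be a Harrison order for $Z$. If $\Mc$ contained a descending sequence in $L$, that sequence would lie on such a tree. The descending nodes of this tree would form an infinite finitely branching tree in $\HYP(Z)$, which has a path in $\HYP(Z)$. This contradicts the choice of $L$. So $L$ has no descending sequence in $\Mc$.

Let $P_0$ and $P_1$ be the sets of points of $(k+1)^\omega$ of even and of odd level, respectively. They are disjoint, and they cover $\Mc\cap(k+1)^\omega$. The predicate ``$x$ has level $|a|$'' is $\Delta^1_1(Z)$ uniformly in $a\in\Oc^Z$, so both sets are $\Pi^1_1(Z)$. Let $T$ be the code given by Lemma~\ref{lem:decorate}. Together with the dual code for its complement, it is an instance of $\BDRT^{k+1}(2)$ in $\Mc$.

Let $W\in\Mc\cap(\omega)^\omega$. The sequence $(w^1,w^2,\dots)$ of Lemma~\ref{lem:level} belongs to $\Mc$, so it lies on a $k$-branching tree in some $\Ic_\alpha$. This tree also belongs to $\Ic_{\alpha+1}$. Two applications of Lemma~\ref{lem:level} give members of $(W)^{k+1}\cap\Mc$ of levels $\alpha+1$ and $\alpha+2$. They have different colors. Thus the instance has no solution in $\Mc$, a contradiction.
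\end{proof}

\begin{remark}
The code $T$ is well-founded in $\Mc$ but ill-founded in reality, as are the codes in~\cite{ADMSW,TWW}. This cannot be avoided. By (H5) and Lemma~\ref{lem:baire} below, an instance given by truly well-founded codes has a solution hyperarithmetic in those codes.
\end{remark}

\section{A proof of conservation over $\ACA$}\label{sec:cons}

This section is devoted to Theorem~\ref{thm:cons}. We first record its consequence for the Borel statement.

\begin{corollary}
For every $n\geq4$, the theories $\RCA+\BDRT^n$ and $\ACA$ have the same $\Pi^1_2$ consequences. In particular, the first-order part of $\RCA+\BDRT^n$ is Peano arithmetic, and $\BDRT^n$ does not imply $\ACAP$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:cons}. For the other, a union of clopen sets is completely determined, provably in $\RCA$. So $\BDRT^n$ implies the statement of Theorem~\ref{thm:open}. That statement implies Ramsey's theorem for $(n-1)$-tuples and two colors~\cite{MS,DFSW}, and hence implies $\ACA$ when $n\geq4$.
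\end{proof}

We need two standard lemmas on Baire category. Open sets are coded by sets of finite words, and $n\geq2$ is a standard integer. In formalized statements, $\omega$ denotes the integers of the model.

\begin{lemma}\label{lem:arith}
Let $\theta(x,v)$ be an arithmetical formula, with $x$ ranging over $n^\omega$. There are arithmetical formulas, with the same parameters as $\theta$ and not mentioning $x$, for which $\ACA$ proves the following. They define a sequence of open sets $O_v$ and a sequence of dense open sets $D_t$, and
\[
\theta(x,v)\leftrightarrow x\in O_v\qquad\text{for all $v$ and all }x\in\textstyle\bigcap_tD_t.
\]
\end{lemma}

\begin{proof}
We use induction on $\theta$, letting $v$ code its free number variables. Atomic formulas define clopen sets. For a disjunction or an existential quantifier, take unions of the open sets and merge the lists of dense sets. For a negation, replace $O_v$ by the interior $O'_v$ of its complement, and add the sets $O_v\cup O'_v$ to the list of dense sets.
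\end{proof}

The next lemma is the reduction of Pr\"omel and Voigt~\cite{PV}, formalized in~\cite{DFSW}. We repeat the argument because our number of colors may be nonstandard.

\begin{lemma}[$\ACA$]\label{lem:baire}
Let $O_0,\dots,O_{\ell-1}\subseteq n^\omega$ be open sets whose union is dense in $(\omega)^n$, and let $(D_t)$ be a sequence of dense open sets. Then $(W)^n\subseteq O_i\cap\bigcap_tD_t$ for some $W\in(\omega)^\omega$ and $i<\ell$.
\end{lemma}

\begin{proof}
We build finite partitions $\epsilon=w_0\prec w_1\prec\cdots$, where $w_r$ has $r$ blocks. To define $w_r$, start from $w=w_{r-1}\cat(r-1)$, and treat each $\tau\in(r)^n$ in turn. The word $\tau\circ w$ is a finite partition with $n$ blocks. So it has an extension $\rho$ whose cylinder lies in $D_0\cap\dots\cap D_r$ and in some $O_{i(\tau)}$. Since $\tau$ is onto $n$, we can append letters less than $r$ to $w$ so that $\tau\circ w=\rho$. Let $w_r$ be the final value of $w$.

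Let $V=\bigcup_rw_r$. If $u\in(\omega)^n$ has stem $s$, then $V[u]\in O_{i(s)}\cap\bigcap_tD_t$. Apply Theorem~\ref{thm:open} to the coloring $s\mapsto i(s)$ to obtain $U$, and take $W=V[U]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $\psi$ be arithmetical, and suppose that $\ACA\nvdash\forall X\,\exists Y\,\psi(X,Y)$. Fix a model $\mathcal N$ of $\ACA$ and a set $Z$ in it such that $\mathcal N\models\forall Y\,\neg\psi(Z,Y)$.

Let $(n_m)$ take each value $n\geq2$ infinitely often. Let $\Lc_m$ be the language of first-order arithmetic with a predicate $Z$ and function symbols $G_0,\dots,G_{m-1}$, and let $\Lc=\bigcup_m\Lc_m$. Consider the $\Lc$-theory with the following axioms:
\begin{enumerate}
\item[(a)] Peano arithmetic with induction for all $\Lc$-formulas, and $\forall t\,G_m(t)<n_m$ for each $m$;
\item[(b)] $\forall e\,\neg\psi(Z,\{t:\chi(t,e)\})$, for each $\Lc$-formula $\chi$;
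\item[(c)] for each $m$ and each $\Lc_m$-formula $\chi$, the sentence saying that, for all $e$, if $\{\sigma:\chi(\sigma,e)\}$ codes a dense open subset of $n_m^\omega$, then $G_m$ belongs to this subset.
\end{enumerate}
Any finitely many of these axioms can be satisfied in $\mathcal N$, by choosing $G_0,G_1,\dots$ successively with the Baire category theorem. So the theory has an $\omega$-saturated model $N$.

Let $\Mc_m$ be the second-order structure with first-order part $N$ whose sets are those definable by $\Lc_m$-formulas with parameters. Let $\Mc=\bigcup_m\Mc_m$. By (a), all these structures satisfy $\ACA$. By (b), $\Mc\models\forall Y\,\neg\psi(Z,Y)$. It remains to prove that $\Mc$ satisfies $\AC$ and each $\SDRT^n$.

\smallskip
\emph{Claim 1.} A $\Sigma^1_1$ sentence with parameters in $\Mc_m$ that holds in $\Mc$ also holds in $\Mc_m$.
\smallskip

It suffices to pass from $\Mc_{m+1}$ to $\Mc_m$. Let the sentence be $\exists Y\,\theta(Y)$. A witness in $\Mc_{m+1}$ has the form $\{t:\chi(t,G_m)\}$, where $\chi$ is arithmetical with parameters in $\Mc_m$. Apply Lemma~\ref{lem:arith} to the formula $\theta(\{t:\chi(t,x)\})$. It yields an open set $O$ and dense open sets $D_t$, all coded in $\Mc_m$, and its conclusion holds in both structures.

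By (c), $G_m\in\bigcap_tD_t$. Hence $G_m\in O$, and $O$ is nonempty. The Baire category theorem in $\Mc_m$ gives some $x\in O\cap\bigcap_tD_t$. Then $\{t:\chi(t,x)\}$ is a witness in $\Mc_m$.

\smallskip
\emph{Claim 2.} Suppose that $\Mc\models\forall v\,\exists Y\,\theta(v,Y)$, where $\theta$ is arithmetical with parameters in $\Mc_m$. Then there is a single $\Lc_m$-formula $\chi$ such that $N\models\forall v\,\exists e\,\theta(v,\{t:\chi(t,e)\})$.
\smallskip

Finitely many formulas $\chi$ can be merged into one, using part of $e$ to select among them. So, if the claim fails, the formulas $\neg\exists e\,\theta(v,\{t:\chi(t,e)\})$, for $\chi$ in $\Lc_m$, form a finitely satisfiable type in $v$ over finitely many parameters. By saturation, some $v\in N$ realizes this type. This $v$ has no witness in $\Mc_m$, contrary to Claim~1.

\smallskip
Choosing the least $e$ for each $v$ in Claim~2 shows that $\Mc\models\AC$.

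Now fix $n\geq2$, and suppose that
\[
\Mc\models\forall p\in(\omega)^n\ \exists i<\ell\ \exists Y\ \theta(p,i,Y),
\]
with $\theta$ arithmetical. Choose $m$ such that $n_m=n$ and the parameters lie in $\Mc_m$. Let $\sigma$ range over the finite partitions with $n$ blocks in the sense of $N$. Each $\sigma\cat G_m$ belongs to $(\omega)^n$ in $\Mc$. By Claim~2 for $m+1$, there is an $\Lc_{m+1}$-formula $\chi(t,e,G_m)$ such that
\[
\forall\sigma\ \exists i<\ell\ \exists e\ \ \theta\big(\sigma\cat G_m,\,i,\,\{t:\chi(t,e,G_m)\}\big).
\]

Write $p^{+r}$ for the word $p$ with its first $r$ letters deleted, and let $\theta^*(p,i)$ be the formula
\[
\exists r\ \exists e\ \ \theta\big(p,\,i,\,\{t:\chi(t,e,p^{+r})\}\big).
\]
This formula is arithmetical with parameters in $\Mc_m$, and in $\Mc$ it implies $\exists Y\,\theta(p,i,Y)$. Moreover, each $\sigma\cat G_m$ satisfies it for some $i<\ell$.

Apply Lemma~\ref{lem:arith} to $\theta^*$, obtaining open sets $O_i$ and dense open sets $D_t$ coded in $\Mc_m$. For every $\sigma$ and $t$, the set $\{x:\sigma\cat x\in D_t\}$ is dense open and coded in $\Mc_m$. So (c) gives $\sigma\cat G_m\in\bigcap_tD_t$, and hence $\sigma\cat G_m\in\bigcup_{i<\ell}O_i$. Thus $\bigcup_{i<\ell}O_i$ is dense in $(\omega)^n$.

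By Lemma~\ref{lem:baire} in $\Mc$, there are $W$ and $i<\ell$ with $(W)^n\subseteq O_i\cap\bigcap_tD_t$. Every $p\in(W)^n$ in $\Mc$ then satisfies $\theta^*(p,i)$, and therefore $\exists Y\,\theta(p,i,Y)$. Hence $\Mc\models\SDRT^n$.
\end{proof}

Theorem~\ref{thm:cons} concerns standard numbers of blocks. The sentence $\forall n\,\BDRT^n$ implies its open counterpart, which we denote by $\forall n\,\ODRT^n$, and our argument leaves the following question open.

\begin{question}
Is $\RCA+\forall n\,\BDRT^n$ a $\Pi^1_2$-conservative extension of $\RCA+\forall n\,\ODRT^n$?
\end{question}

\end{document}
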